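# Maximal symplectic representations and singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the parametrization, due to Alessandrini, Guichard, Rogozinnikov and Wienhard, of framed maximal representations into $\mathrm{Sp}(2n,\mathbf R)$. The moduli space is identified with the space of invertible matrices on the edges of an ideal triangulation, modulo one orthogonal group for each triangle. The singular value decomposition of these matrices gives the positive $\mathcal X$-coordinates, and their polar decomposition gives the homeomorphism type.

## 1. Introduction

Fock and Goncharov [FG] extended shear coordinates on Teichmüller space to positive framed representations into split real groups. Alessandrini, Guichard, Rogozinnikov and Wienhard [AGRW] found the counterpart for maximal representations into $G=\mathrm{Sp}(2n,\mathbf R)$, where the coordinates are matrices. This note gives a simpler proof of their theorem and of its topological consequences.

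### 1.1. Coordinates on the moduli space

Throughout, $S$ is a compact connected oriented surface with $\partial S\neq\varnothing$ and $\chi=\chi(S)<0$, and $\mathcal T$ is an arbitrary ideal triangulation. We write $\mathcal M$ for the moduli space of representations $\pi_1(S)\to G$ with maximal Toledo number, and $\mathcal M^f$ for its framed version.

A point of the space $\mathcal X^+_\Delta$ of positive diagonal $\mathcal X$-coordinates consists of a positive diagonal matrix for each edge and an orthogonal matrix for each angle. Its precise definition, and that of the holonomy map, are recalled in Section 5.

**Theorem 1.1** ([AGRW, Theorem 1.1]). *The map $\mathrm{hol}\colon\mathcal X^+_\Delta\to\mathcal M^f$ is continuous, surjective, proper and generically finite-to-one.*

The proof also describes every fiber.

### 1.2. Topology of the moduli space

Let $\mathrm{Sym}^+(n)$ be the cone of positive definite symmetric matrices.

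**Theorem 1.2** ([AGRW, Theorem 1.3]). *With $\mathrm O(n)$ acting by simultaneous conjugation, there is a homeomorphism*
$$\mathcal M^f\;\cong\;\bigl(\mathrm{Sym}^+(n)^{-3\chi}\times \mathrm O(n)^{1-\chi}\bigr)/\mathrm O(n).$$

**Corollary 1.3** ([AGRW, Corollary 1.4 and Theorem 1.5]).

1. *The space $\mathcal M^f$ strongly deformation retracts onto the locus where every edge coordinate is $\mathrm{Id}$. This locus is homeomorphic to $\mathrm O(n)^{1-\chi}/\mathrm O(n)$.*
2. *Both $\mathcal M^f$ and $\mathcal M$ have $2^{1-\chi}$ connected components. Their analogues for $\mathrm{PSp}(2n,\mathbf R)$ have $2^{1-\chi}$ components for even $n$, and one for odd $n$.*

The count for $\mathcal M$ was first obtained by Strubel [S].

### 1.3. Comparison with earlier proofs

The proof in [AGRW] has two parts. The first expresses the Toledo number as a sum of Maslov indices, extending Strubel's formula for a pair of pants. It uses the Souriau index, translation numbers on the universal cover of $G$, invariance under flips, and a computation in a fundamental polygon. Here the formula is obtained by evaluating one cocycle on the triangulation. This way of computing with a relative bounded class is borrowed from Bucher, Burger and Iozzi [BBI], who use it in dimension three.

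The second part puts the quadruple of Lagrangians at each edge in normal form, and then compares the resulting bases across triangles. The shortest proof of Theorem 1.2 that we know is Rogozinnikov's [R]; see also [KKRTT, §11.2] and the related parametrizations in [GRW]. The papers [R, GRW] cover more groups, and start from positivity of triples rather than from the Toledo number. They use normal forms of quadruples, local systems on an auxiliary graph, and a fundamental polygon.

We normalize only the triangles and leave the gluing maps arbitrary. The parameters then satisfy no relations, and no classification of quadruples is needed. Each of the two theorems reduces to a standard matrix factorization, applied to one edge at a time. Cutting a framed local system into triangles goes back to [FG]. Gluing parameters in a Levi subgroup appear in [GRW], and a spanning tree is already used in [AGRW].

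The proofs of the two theorems rely on two classical facts, neither of which involves a surface: the Maslov index is an alternating cocycle, and half of it represents the bounded Kähler class. For Corollary 1.3(2) we also use the boundary maps of [BIW]. No result of [AGRW] is assumed. The other topics of that memoir, such as $\mathcal A$-coordinates and nonmaximal representations, are not treated.

**Structure of the note.** Section 2 concerns triples of Lagrangians, and Section 3 the Toledo number. Section 4 describes $\mathcal M^f$ by gluing. Theorem 1.1 is proved in Section 5, and the topological statements in Section 6.

## 2. Triples of Lagrangians

### 2.1. The standard triple

Equip $\mathbf R^n\oplus\mathbf R^n$ with the form $\omega((x,y),(x',y'))=x^\top y'-y^\top x'$, and let $\mathcal L$ be the space of Lagrangians. Those transverse to $L_\infty=0\oplus\mathbf R^n$ are the graphs $L(X)=\{(x,Xx)\}$ of symmetric matrices $X$. The *standard triple*, indexed by $\mathbf Z/3$, is
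$$\ell=(\ell_0,\ell_1,\ell_2)=(L_\infty,\,L(0),\,L(\mathrm{Id})).$$

The stabilizer of $(\ell_0,\ell_1)$ in $G$ consists of the matrices $\mathrm{diag}(h,h^{-\top})$, and such a matrix sends $L(X)$ to $L(h^{-\top}Xh^{-1})$. Hence the stabilizer of $\ell$ is $\mathrm O(n)$, embedded in $G$ by $u\mapsto\mathrm{diag}(u,u)$. Put
$$r=\begin{pmatrix}-\mathrm{Id}&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix},\qquad w(B)=\begin{pmatrix}0&-B^{-\top}\\B&0\end{pmatrix}\quad\text{for } B\in\mathrm{GL}(n,\mathbf R).$$
The element $r$ commutes with $\mathrm O(n)$, and satisfies $r^3=\mathrm{Id}$ and $r\ell_i=\ell_{i+1}$. The matrices $w(B)$ are exactly the elements of $G$ that exchange $\ell_0$ and $\ell_1$. For $u,u'\in\mathrm O(n)$,
$$u\,w(B)\,u'=w(uBu').\tag{2.1}$$

### 2.2. The Maslov index

For arbitrary Lagrangians $L_0,L_1,L_2$, the Maslov index $\mu(L_0,L_1,L_2)$ is the signature of the quadratic form
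$$\omega(v_0,v_1)+\omega(v_1,v_2)+\omega(v_2,v_0)\quad\text{on }L_0\oplus L_1\oplus L_2 .$$
It is bounded, $G$-invariant and alternating, and satisfies the cocycle identity [LV, §1.5]
$$\mu(L_0,L_1,L_2)=\mu(L_0,L_1,L)+\mu(L_1,L_2,L)+\mu(L_2,L_0,L).\tag{2.2}$$
The next lemma is classical. We include a proof because we cannot assume transversality.

**Lemma 2.1.** *One has $\mu\leq n$, with equality exactly on the orbit $G\ell$. The orbit map $G\to G\ell$ has continuous local sections.*

*Proof.* On the vectors $(a,Xa)$, $(b,Yb)$, $(0,c)$ the quadratic form equals
$$b^\top(Y-X)b+(b-a)^\top\bigl(c-(Y-X)b\bigr).$$
The second term is a split form in variables independent of $b$. Thus $\mu(L(X),L(Y),L_\infty)=\operatorname{sgn}(Y-X)$, and in particular $\mu(\ell)=n$.

Given any triple, move a Lagrangian transverse to all its members to $L_\infty$, so that $L_i=L(X_i)$. By (2.2), its index is $\sum_i\operatorname{sgn}A_i$, where the matrices $A_i=X_{i+1}-X_i$ have sum zero.

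Let $p_i$ and $q_i$ count the positive and negative eigenvalues of $A_i$. The forms $A_0$ and $A_2$ are both nonnegative on a subspace of codimension at most $q_0+q_2$, and $A_1$ is nonpositive there. Hence $p_1\leq q_0+q_2$, and likewise $p_2\leq q_0+q_1$. Adding these inequalities gives
$$\mu(L_0,L_1,L_2)\leq p_0+q_0=n-\dim(L_0\cap L_1).$$

By cyclic symmetry, a triple of index $n$ is pairwise transverse. A basis of $L_1$ and the dual basis of $L_0$ bring it to the form $(L_\infty,L(0),L(X))$, with $\operatorname{sgn}X=n$. Then $\mathrm{diag}(X^{1/2},X^{-1/2})$ carries it to $\ell$. Locally, all these choices can be made continuously in the triple. ∎

## 3. Framed representations and the Toledo number

### 3.1. Framings and triangulations

Let $\Gamma=\pi_1(S)$ act on the universal cover $\widetilde S$ on the left. A *framing* of $\rho\colon\Gamma\to G$ is a locally constant $\rho$-equivariant map $\varphi\colon\partial\widetilde S\to\mathcal L$. Equivalently, it is a flat Lagrangian subbundle, over $\partial S$, of the associated local system.

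A framing is determined by one Lagrangian for each component of $\partial S$. Framed representations therefore form a subspace of $\mathrm{Hom}(\Gamma,G)\times\mathcal L^{\pi_0(\partial S)}$. Moduli spaces are quotients by $G$, with the quotient topology.

The edges of $\mathcal T$ are disjoint arcs that cut $S$ into hexagons. We view each hexagon as a *triangle* whose three *vertices* are segments of $\partial S$. Two sides of one triangle may be glued to each other. The sets $E$ of edges and $F$ of triangles satisfy
$$|E|=-3\chi,\qquad |F|=-2\chi .$$
Number the vertices of each triangle $t$ counterclockwise by $\mathbf Z/3$, and fix a lift $\tilde t\subset\widetilde S$. A framing assigns to it a triple $\varphi(\tilde t)\in\mathcal L^3$.

### 3.2. The Toledo number

We recall the definition from [BIW, §1.1]. Let $\kappa\in H^2_{cb}(G,\mathbf R)$ be the bounded Kähler class. The Toledo number $T(\rho)$ is the value on $[S,\partial S]$ of
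$$\rho^*\kappa\in H^2_b(\Gamma)\cong H^2_b(S)\cong H^2_b(S,\partial S).$$
The first isomorphism is induced by any equivariant map of sets $o\colon\widetilde S\to\Gamma$, applied to the vertices of lifted singular simplices. The second is the inverse of the natural map. The representation is *maximal* if $T(\rho)=n|\chi|$.

For any $L\in\mathcal L$, the class $\kappa$ is represented by the bounded Borel cocycle
$$(g_0,g_1,g_2)\longmapsto\tfrac12\,\mu(g_0L,g_1L,g_2L);\tag{3.1}$$
see [S, §3.1]. (As $H^2_{cb}(G,\mathbf R)$ is a line, only the constant is at issue. On the diagonal $\mathrm{SL}(2,\mathbf R)$, it expresses the fact that an ideal triangle has area $\pi$.) Formula (3.1) fixes our sign convention. In [AGRW] the Toledo number has the opposite sign and maximality means $T=n\chi$, which selects the same representations.

**Proposition 3.1.** *Every framed representation $(\rho,\varphi)$ satisfies*
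$$T(\rho)=\tfrac12\sum_{t\in F}\mu(\varphi(\tilde t)).$$

*Proof.* Let $f\colon\widetilde S\to\mathcal L$ be a $\rho$-equivariant map, not necessarily continuous. It defines a bounded singular cocycle $c_f$ on $S$, whose value on a simplex with lifted vertices $y_0,y_1,y_2$ is $\frac12\mu(fy_0,fy_1,fy_2)$.

If $f'$ is another such map, then by (2.2) the difference $c_{f'}-c_f$ is the coboundary of the bounded prism cochain
$$\tfrac12\mu(fy_0,f'y_0,f'y_1)-\tfrac12\mu(fy_0,fy_1,f'y_1).$$
For $f(y)=\rho(o(y))L$, the cocycle $c_f$ represents $\rho^*\kappa$ by (3.1). It therefore does so for every $f$.

Since $\Gamma$ acts freely on $\widetilde S$, we may choose $f$ extending $\varphi$. Then $c_f$ vanishes on every simplex with two lifted vertices in the same component of $\partial\widetilde S$. In particular it is a relative cocycle, and $T(\rho)=\langle c_f,[S,\partial S]\rangle$.

Cut each hexagon into four simplices by joining three alternate corners. After antisymmetrization, which does not change the value of $c_f$, the sum of these positively oriented simplices represents $[S,\partial S]$. In the hexagon $t$, each of the three outer simplices has a side in $\partial S$ and contributes zero. The central one contributes $\frac12\mu(\varphi(\tilde t))$. ∎

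There are $2|\chi|$ triangles, so Lemma 2.1 gives the following criterion.

**Corollary 3.2.** *A framed representation is maximal if and only if $\varphi(\tilde t)\in G\ell$ for every triangle $t$.*

## 4. Gluing maximal triangles

Let $V$ be the set of sides of the triangles. A side $v$ belongs to a triangle $t(v)$, where it joins the vertices numbered $i(v)$ and $i(v)+1$. Orient the dual graph of $\mathcal T$ arbitrarily, so that each edge $e$ is crossed from a side $e^-$ to a side $e^+$. The compact group $K=\mathrm O(n)^F$ acts on $\mathrm{GL}(n,\mathbf R)^E$ by
$$(u\cdot B)_e=u_{t(e^+)}\,B_e\,u_{t(e^-)}^{-1}.\tag{4.1}$$

Over each triangle take the trivial local system $\mathbf R^{2n}$, framed by $\ell_i$ at vertex $i$. Consider an edge $e$, and write $i=i(e^-)$ and $j=i(e^+)$. Gluing along $e$ matches the vertices $i,i+1$ with $j+1,j$. So a transition matrix $g_e\in G$ from $e^-$ to $e^+$ respects the framings if and only if $r^{-j}g_er^{i}$ exchanges $\ell_0$ and $\ell_1$. This means that
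$$g_e=r^{i(e^+)}\,w(B_e)\,r^{-i(e^-)}\tag{4.2}$$
for a unique $B_e\in\mathrm{GL}(n,\mathbf R)$.

The edges are disjoint, so there is no further condition. Each $B\in\mathrm{GL}(n,\mathbf R)^E$ thus defines a framed local system, which is maximal by Corollary 3.2. Denote its class by $\Phi(B)$.

**Theorem 4.1.** *The map $\Phi$ induces a homeomorphism $\mathrm{GL}(n,\mathbf R)^E/K\to\mathcal M^f$.*

*Proof.* By Corollary 3.2, a maximal framed local system has a trivialization over each triangle in which the framing is $\ell$. Its transition matrices then have the form (4.2), so $\Phi$ is onto. The stabilizer of $\ell$ is $\mathrm O(n)$, so these trivializations are unique up to $K$. By (2.1), changing them acts on $B$ by (4.1). The fibers of $\Phi$ are therefore the $K$-orbits.

The holonomy of a given loop is a fixed word in the $g_e^{\pm1}$, and each framing Lagrangian is the image of some $\ell_i$ under such a word. Hence $\Phi$ is continuous.

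Conversely, near a given maximal pair $(\rho,\varphi)$, Lemma 2.1 provides continuously varying $h_t\in G$ with $h_t\ell=\varphi(\tilde t)$. In the corresponding trivializations,
$$g_e=\bigl(\rho(\delta_e)\,h_{t(e^+)}\bigr)^{-1}h_{t(e^-)},$$
where $\delta_e\in\Gamma$ carries the chosen lift of $e^+$ to that of $e^-$. Thus $B$ can locally be chosen to depend continuously on $(\rho,\varphi)$, and the inverse map is continuous. ∎

## 5. Positive $\mathcal X$-coordinates

### 5.1. The holonomy map

Let $\Delta$ be the set of diagonal matrices with entries $0<d_1\leq\dots\leq d_n$. For a side $v$, let $v'$ be the next side of the same triangle in the clockwise direction, so that $i(v')=i(v)-1$. The space of coordinates is
$$\mathcal X^+_\Delta=\bigl\{(D,x)\in\Delta^E\times\mathrm O(n)^V : x_{v''}x_{v'}x_v=\mathrm{Id}\text{ for all }v\bigr\}.$$
Here $x_v$ is the coordinate of the angle between $v$ and $v'$.

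To define $\mathrm{hol}(D,x)$, place a copy of $\mathbf R^{2n}$ at each side $v$, with $\ell_0$ at the vertex $i(v)$ and $\ell_1$ at the vertex $i(v)+1$. The transition matrices are
$$r\,x_v\ \text{ from }v\text{ to }v',\qquad w(D_e^{1/2})\ \text{ from }e^-\text{ to }e^+.\tag{5.1}$$

*Remark 5.1.* This is the map of [AGRW, §§6.1–6.2]. The matrices written there are $-rx_v$ inside the triangles and $w(D_e^{1/2})$ in both directions across $e$. They define a twisted local system, which is made into an ordinary one by choosing a nonvanishing vector field.

That choice multiplies the matrices by signs independent of $(D,x)$. The signs have product $-1$ around each triangle, and product $-1$ over the two directions across each edge. After negating the bases at some sides, all signs inside the triangles are $-1$. Orienting each dual edge in the direction with sign $+1$ then gives (5.1). Since our orientation is arbitrary, every choice of vector field is covered.

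### 5.2. Image and fibers

Put $Z=\mathrm O(n)\times\Delta\times\mathrm O(n)$. We use the singular value decomposition in the following form.

**Lemma 5.2.** *The map $\sigma\colon Z\to\mathrm{GL}(n,\mathbf R)$ given by $\sigma(a,D,b)=a^{-1}D^{1/2}b$ is surjective and proper. The fiber through $(a,D,b)$ consists of the triples $(ka,D,kb)$ with $k\in\mathrm O(n)$ commuting with $D$.*

*Proof.* The equation $B=a^{-1}D^{1/2}b$ implies $B^\top B=b^{-1}Db$. By the spectral theorem the latter equation has a solution, in which $D$ is unique and $b$ is unique up to left multiplication by such a $k$. For each solution, $a=D^{1/2}bB^{-1}$ is orthogonal. Properness holds because the entries of $D$ lie between $\|B^{-1}\|^{-2}$ and $\|B\|^2$. ∎

*Proof of Theorem 1.1.* Write the points of $Z^E$ as $(a_{e^+},D_e,a_{e^-})_{e\in E}$, so that there is one orthogonal matrix $a_v$ for each side. Define $\pi\colon Z^E\to\mathcal X^+_\Delta$ by keeping $D$ and setting
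$$x_v=a_{v'}a_v^{-1}.$$
This map has a continuous section, obtained by taking $a_v=\mathrm{Id}$ on one side of each triangle. Its fibers are the orbits of $K$, acting by $a_v\mapsto a_vu_{t(v)}^{-1}$. The product map $\sigma^E\colon Z^E\to\mathrm{GL}(n,\mathbf R)^E$ is $K$-equivariant.

We claim that
$$\mathrm{hol}\circ\pi=\Phi\circ\sigma^E.\tag{5.2}$$
Indeed, the matrices $c_v=r^{-i(v)}a_v$ satisfy $c_{v'}c_v^{-1}=rx_v$, and $c_v$ sends $(\ell_{i(v)},\ell_{i(v)+1})$ to $(\ell_0,\ell_1)$. They therefore trivialize (5.1) over each triangle, with framing $\ell$. By (2.1), the transition matrix across $e$ becomes
$$c_{e^+}^{-1}\,w(D_e^{1/2})\,c_{e^-}=r^{i(e^+)}\,w\bigl(a_{e^+}^{-1}D_e^{1/2}a_{e^-}\bigr)\,r^{-i(e^-)}.$$
Comparison with (4.2) proves the claim.

By (5.2), Theorem 4.1 and Lemma 5.2, $\mathrm{hol}$ is a continuous surjection onto $\mathcal M^f$. The map $\Phi$ is proper, being the quotient by a compact group. For compact $C\subset\mathcal M^f$, the set $\mathrm{hol}^{-1}(C)=\pi\bigl((\Phi\circ\sigma^E)^{-1}(C)\bigr)$ is therefore compact.

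Two points of $Z^E$ have the same image in $\mathcal M^f$ exactly when, after moving one of them by $K$, they have the same image under $\sigma^E$. By Lemma 5.2, the fiber of $\mathrm{hol}$ through $(D,x)$ thus consists of the points
$$\bigl(D,\,(k_{v'}x_vk_v^{-1})_{v\in V}\bigr),\qquad k_{e^+}=k_{e^-}\in\mathrm O(n)\text{ commuting with }D_e .$$
If every $D_e$ has distinct entries, the $k_v$ are diagonal with entries $\pm1$, and the fiber has at most $2^{n|E|}$ points. This condition is open and dense in $\mathcal X^+_\Delta$. It is also open and dense in $\mathcal M^f$, where it says that every $B_e^\top B_e$ has simple spectrum. ∎

## 6. Topology of the spaces of maximal representations

### 6.1. Homeomorphism type

*Proof of Theorem 1.2.* Polar decomposition, $B_e=U_eP_e$, is a homeomorphism $\mathrm{GL}(n,\mathbf R)\cong\mathrm O(n)\times\mathrm{Sym}^+(n)$. In these terms the action (4.1) is
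$$U_e\mapsto u_{t(e^+)}U_eu_{t(e^-)}^{-1},\qquad P_e\mapsto u_{t(e^-)}P_eu_{t(e^-)}^{-1}.$$
Choose a spanning tree of the dual graph, with root $t_0$. Let $Y$ be the set of $B$ with $U_e=\mathrm{Id}$ on every edge of the tree. There are $|E|-|F|+1=1-\chi$ other edges, so
$$Y=\mathrm{Sym}^+(n)^{-3\chi}\times\mathrm O(n)^{1-\chi}.$$

The condition $u\cdot B\in Y$ says that $u_{t(e^-)}=u_{t(e^+)}U_e$ along the tree. It has a unique solution $u(B)$ with $u_{t_0}=\mathrm{Id}$. The components of $u(B)$ are fixed words in the $U_e^{\pm1}$, hence continuous in $B$.

If $B$ already lies in $Y$, the solutions are the constant families, which act by simultaneous conjugation. So $Y/\mathrm O(n)\to\mathrm{GL}(n,\mathbf R)^E/K$ is a continuous bijection, and $B\mapsto u(B)\cdot B$ induces a continuous inverse. Theorem 4.1 completes the proof. ∎

*Remark 6.1.* The memoir [AGRW] also allows $m$ marked points on the boundary, and then takes the criterion of Corollary 3.2 as the definition of maximality. Some sides are now left unglued. Section 4 and the preceding proof apply unchanged, with $E$ the set of internal edges, and the exponent $-3\chi$ becomes $m-3\chi$.

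### 6.2. Retraction and connected components

*Proof of Corollary 1.3.* (1) The homotopy $P_e\mapsto P_e^{\,s}$, for $0\leq s\leq1$, commutes with conjugation and fixes the locus where all $P_e=\mathrm{Id}$. Since $D_e$ is conjugate to $P_e^2$, this is the locus in the statement.

(2) By [BIW, Theorem 8], a maximal representation $\rho$ admits an equivariant map $\partial\mathbb H^2\to\mathcal L$, where $\Gamma$ acts through a finite-area hyperbolization of the interior of $S$. Every $\gamma\in\Gamma$ fixes a point of this circle, so every $\rho(\gamma)$ fixes a Lagrangian. In particular $\rho$ has a framing. The continuous maps $Y\to\mathcal M^f\to\mathcal M$ are thus onto, and both moduli spaces have at most $2^{1-\chi}$ components.

For the lower bound we use an elementary form of the rotation number invariants of [BIW, Theorem 13]. If $g\in G$ fixes $L\in\mathcal L$, let $\varepsilon(g)$ be the sign of $\det(g|_L)$. On $\mathbf R^{2n}/L\cong L^*$, the element $g$ acts by the inverse transpose of $g|_L$. It therefore has twice as many negative real eigenvalues as $g|_L$, counted with multiplicity. Hence $\varepsilon(g)$ is independent of $L$ and invariant under conjugation. The two sets $\{\varepsilon=\pm1\}$ are closed because $\mathcal L$ is compact, so $\varepsilon$ is continuous on its domain.

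The edges $e$ outside the tree give free generators $\gamma_e$ of $\Gamma$, and so a continuous map
$$\mathcal M\to\{\pm1\}^{1-\chi},\qquad[\rho]\mapsto\bigl(\varepsilon(\rho(\gamma_e))\bigr)_e .$$
It remains to show that this map is onto. Let $\rho_0\colon\Gamma\to\mathrm{SL}(2,\mathbf R)$ be the maximal representation given by $n=1$ and all $B_e=1$. By the above, $\rho_0(\gamma_e)$ has a real eigenvalue $\lambda_e$.

At a point of $Y$ with all $P_e=\mathrm{Id}$, formula (4.2) gives $\rho(\gamma_e)=\rho_0(\gamma_e)\otimes U_e$ on $\mathbf R^2\otimes\mathbf R^n$. An eigenline tensored with $\mathbf R^n$ is an invariant Lagrangian, so
$$\varepsilon(\rho(\gamma_e))=\operatorname{sign}(\lambda_e)^n\det U_e .$$
These signs can be chosen freely, which proves the count for $G$.

Finally, since $\Gamma$ is free, every representation into $\mathrm{PSp}(2n,\mathbf R)$ lifts to $G$, with the same framings and the same Toledo number. So $Y$ maps onto both projective moduli spaces. For even $n$ we have $\varepsilon(-g)=\varepsilon(g)$, and the lower bound persists. For odd $n$, replacing $U_e$ by $-U_e$ reverses its determinant and changes $g_e$ only by a sign. The connected subset of $Y$ where all $\det U_e=1$ then already maps onto both spaces. ∎
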